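\documentclass[aps,prl]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}

\begin{document}

\title{Free Fall, Doppler Bias and St. Augustine's Clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chashchina and Silagadze explained the reported time non-dilation of quasars
by black holes that do not follow the Hubble flow. Their argument needs the
empty Milne universe and a special observer, at rest relative to these
objects. We remove both requirements. In any expanding
Friedmann-Robertson-Walker universe, a homogeneous and isotropic gas of freely
falling relativistic sources, selected by flux, looks non-dilated to every
comoving observer if its luminosity function is steep enough. We find the
sharp threshold of steepness and bound the residual dilation at every
redshift. We also derive an exact sum rule, valid for any distribution of
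speeds and luminosities, by which missing dilation must reappear as proper
motion. The results are kinematic; present data disfavor the mechanism for
actual quasars.
\end{abstract}

\maketitle

\begin{flushright}
{\small\itshape Time travels in divers paces with divers persons.}\\
{\small W. Shakespeare. As You Like It, Act III.}
\end{flushright}

\section{Introduction}

``The expected effects of time dilation are absent'', concluded Hawkins after
comparing the light curves of near and distant quasars \cite{Hawkins}. Can a
population of clocks in an expanding universe really behave in this way?

Chashchina and Silagadze offered an imaginative answer \cite{CS}. The Milne
universe is the interior of a light cone in Minkowski space-time, and bodies
can enter it from outside. They called such bodies St.~Augustine's objects.
If these objects are at rest relative to us, their variability is not dilated,
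while the spectral lines of the surrounding matter keep their cosmological
redshift. The explanation has two weak points. It was given only for an empty
universe, and it gives up the Copernican principle: we must be the observer
who is at rest relative to all these objects, a privilege justified in
\cite{CS} anthropically.

Since then, dilation of the form $(1+z)^n$ has been detected in quasars
\cite{LB}, with $n=1.14\pm0.34$ in a refined analysis \cite{BLL}, and the
earlier null results have been attributed to the wavelength dependence of the
variability \cite{Lee}. All these works keep quasars in the Hubble flow. To our
knowledge, what the objects of \cite{CS} would look like in a realistic
universe has not been worked out, although this is needed even to test the idea.

We show that neither the empty universe nor the special observer is necessary.
Let the sources fall freely in random directions in any
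Friedmann-Robertson-Walker (FRW) universe. Let their flux be Doppler boosted
with exponent $b$, and let the number brighter than $L$ be proportional to
$L^{-\beta}$. Then the dilation exponent of a flux-selected sample tends at high
redshift to $0$, $1$ or $2$ according as $b\beta$ is greater than, equal to or
less than $2$. For $b\beta\ge4$ it obeys, at every redshift,
$$n\le\langle\gamma^{-2}\rangle ,$$
where $\gamma$ is the peculiar Lorentz factor.

Several ingredients are old. Cancellation of the redshift of a single body by
its peculiar velocity is part of the tethered galaxy problem
\cite{Davis,Clavering}. The spectral shifts of randomly moving relativistic
emitters were studied in the early debate on local quasars \cite{FGP,NJW}.
Doppler bias is a standard tool for jets \cite{VC,Lister}, including its effect
on observed time scales \cite{LP}. Closest in spirit is the remark of Pashchenko
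and Komberg that, since distant jets need larger boosts to be detected, Doppler
and cosmological shifts may offset each other \cite{PK}. That effect depends on
the luminosity distance and on the evolution of the sources. The cancellation
found here comes from free fall and depends on neither. We have not found it,
or the sum rule, in the literature.

The paper is organized as follows. We first describe a single moving clock and
see why the original mechanism is tied to a linear expansion law. Next we
construct a Copernican population of St.~Augustine's objects and count them on
the light cone. The two sections after that contain the main result and the sum
rule. We then turn to the observations and close with the limitations.

\section{Moving Clocks in Expanding Space}

We set $c=1$ and consider an FRW metric with any spatial curvature and any
increasing scale factor, normalized to $a(t_0)=1$ today. The observer is
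comoving. As in \cite{CS}, the redshift $z$ is read from lines emitted by the
ambient comoving matter, so that $a=1/(1+z)$ at emission. The angular diameter
distance is $d_A(z)$.

Let a source have peculiar speed $v=\tanh w$, with $\gamma=\cosh w$ and
$u=\sinh w$, directed at an angle $\theta$ to the light ray going to us. During
its proper time $d\tau$, the cosmic time advances by $dt=\gamma\,d\tau$ and its
comoving distance decreases by $v\cos\theta\,dt/a$. The arrival time of the
light therefore advances by $dt_0=(1-v\cos\theta)\,dt/a$. The dilation factor
$D$ and the observed clock rate $R$ are
\begin{equation}
D=\frac1R=\frac{dt_0}{d\tau}=\frac{\gamma-u\cos\theta}{a}.
\label{D}
\end{equation}
It is convenient to introduce
\begin{equation}
p=au,\qquad E=a\gamma=\sqrt{p^2+a^2},\qquad E\pm p=ae^{\pm w}.
\label{pE}
\end{equation}
The comoving momentum per unit mass $p$ is conserved in free fall. As $\theta$
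varies, $R$ covers the interval $[E-p,\,E+p]$.

We need two more observables. Suppose that the source radiates isotropically
in its rest frame with spectrum $\nu^{-\alpha}$. The invariance of
$I_\nu/\nu^3$ and of the cross section of a light beam \cite{Ellis} gives the flux
\begin{equation}
F=\frac{L\,R^{\,b}}{4\pi d_A^2},\qquad b=3+\alpha ,
\label{F}
\end{equation}
where $L$ is the rest-frame spectral luminosity at the frequency of the survey.
For bolometric quantities $b=4$. The source also moves sideways by
$u\sin\theta\,d\tau$, so its proper motion is $\omega=Ru\sin\theta/d_A$.
Eliminating $\theta$ by Eq.~(\ref{D}), we get
\begin{equation}
Y^2\equiv d_A^2\omega^2=2ER-R^2-a^2=p^2-(R-E)^2 .
\label{Y}
\end{equation}

What happens if we transplant the mechanism of \cite{CS} literally? For a source
falling straight towards us $D=1/(E+p)$, and $D=1$ requires $p=(1-a^2)/2$. Each
source must thus be aimed at us with a speed adjusted to its distance. Nor
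does the adjustment last. For a variable observation time we have
$D=a(t_0)/(E+p)$. Since $dE/d\tau=\dot a(t)$ and $d\tau/dt_0=1/D$,
\begin{equation}
\frac{d\ln D}{dt_0}=\frac{\dot a(t_0)-\dot a(t)}{a(t_0)} .
\label{drift}
\end{equation}
This is the usual redshift drift \cite{Sandage}, unchanged by the radial motion.
It vanishes at all redshifts only if $a(t)$ is linear, as it is in the Milne
model. In any other universe the arrangement singles out our epoch as well as
our position.

\section{St. Augustine's Gas}

The Milne model itself suggests a better arrangement. With the origin at the
Big Bang event, any straight timelike world line can be written as
$x^\mu=B^\mu+U^\mu\tau$, where $U^2=1$, $B\cdot U=0$ and $B^2=-\ell^2$. The
cosmic time along it is $t=\sqrt{\tau^2-\ell^2}$, and $a=t/t_0$. Hence
$\gamma=\tau/t$, $u=\ell/t$ and
$$p=\ell/t_0 .$$
So $p$ measures the distance by which the object missed the Big Bang.
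St.~Augustine's objects, which cross the boundary $t=0$ away from its vertex,
are exactly those with $p>0$. In \cite{CS} their world lines are taken parallel.
This breaks the Lorentz symmetry about the vertex, which is the homogeneity
and isotropy of the Milne universe. The symmetry is kept if the phase space
density depends on $p$ alone.

This definition makes sense in every FRW universe. Any function of $p$ solves
the collisionless Boltzmann equation, and its stress tensor has the perfect
fluid form \cite{EGS}, so the mean gravity of the objects can be included in
$a(t)$. We call such a population a St.~Augustine's gas. It looks the same to
all comoving observers.

Let $d\Lambda_z(p,L)$ be the number of sources per comoving volume with given
momentum and luminosity, and let $dV$ be the comoving volume between $z$ and
$z+dz$. Our past light cone sweeps over sources at a rate proportional to
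$1-v\cos\theta$ \cite{Ellis,NJW}. Therefore
$$dN=dV\,d\Lambda_z\,(1-v\cos\theta)\,\frac{d\cos\theta}{2}.$$
By Eqs.~(\ref{D}) and (\ref{pE}), $1-v\cos\theta=a^2/(ER)$ and
$d\cos\theta=a^2dR/(pR^2)$. We obtain
\begin{equation}
dN=dV\,d\Lambda_z\;\frac{a^4}{2pE}\,\frac{dR}{R^3},\qquad E-p\le R\le E+p .
\label{count}
\end{equation}
Sources with $p=0$ have $R=a$ and are included by continuity. We assume
throughout that $p$ is bounded and that the density of sources above any
positive luminosity is finite.

\section{Time Non-Dilation without Fine-Tuning}

Suppose first that the comoving density of sources with momentum in $dp$ and
luminosity above $L$ is
\begin{equation}
C(z)\,L^{-\beta}\,\mu(dp).
\label{LF}
\end{equation}
The evolution factor $C(z)$ and the finite measure $\mu$ are arbitrary. Free
fall is expressed by the fact that $\mu$ does not depend on $z$. A luminosity
that scales as a power of $u=p/a$ is also covered, since this power can be
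shared between $C$ and $\mu$.

A source is brighter than $F$ if $L>4\pi d_A^2FR^{-b}$. By Eqs.~(\ref{count})
and (\ref{LF}), the sample at redshift $z$ has the distribution
\begin{equation}
dP\propto\mu(dp)\,\frac{R^{m-1}\,dR}{2pE},\qquad E-p\le R\le E+p,
\qquad m\equiv b\beta-2 .
\label{P}
\end{equation}
The flux limit, the distance and $C(z)$ have gone into the normalization. Thus
Eq.~(\ref{P}) holds for any selection by flux and redshift, including a cut in
apparent absolute magnitude such as that of \cite{Hawkins}. Integration over
$R$ gives each momentum the weight
\begin{equation}
Z=\frac{(E+p)^m-(E-p)^m}{2mpE}=a^{m-2}\,\frac{2\sinh mw}{m\sinh 2w}.
\label{Z}
\end{equation}

\subsection{How the Clocks Forget Their Redshift}

The redshift enters Eq.~(\ref{P}) only through $E=\sqrt{p^2+a^2}$. Let $m>0$ and
$0<p_1\le p\le p_2$. As $a\to0$, the density in Eq.~(\ref{P}) tends to
$R^{m-1}/(2p^2)$ on $0<R<2p$. It is bounded by the integrable function
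$R^{m-1}/(2p_1^2)$ on $0<R<1+2p_2$. By dominated convergence, the probability
density of $D$ tends, in the $L^1$ norm, to
\begin{equation}
P_\infty(D)\propto D^{-m-1}\int_{p>1/(2D)}\frac{\mu(dp)}{p^2}.
\label{limit}
\end{equation}

{\it The whole distribution of the dilation factor becomes independent of the
redshift.} If the intrinsic time scales are independent of $z$, $p$ and $L$,
the same is true of the observed time scales.

The reason is simple. The momentum of a free body decays by the same law as the
energy of a photon. Going back in time, the largest available Doppler boost
therefore grows just as fast as the cosmological dilation, and the flux limit
picks out the sources whose boost is close to it. Nobody has to aim the
sources at us: each observer's survey finds those that happen to approach that
observer. Free fall is essential. If the speeds had the same distribution at
all redshifts, so would $D/(1+z)$, and the standard law would survive.

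For $m>2$ the lower bound on $p$ is not needed. With $\epsilon=e^{-4w}$,
Eq.~(\ref{Z}) reads
$$Z=(E+p)^{m-2}\,\frac2m\,\frac{1-\epsilon^{m/2}}{1-\epsilon}\le(E+p)^{m-2}.$$
The sources with $p<p_1$ thus have weight at most $(a+2p_1)^{m-2}\int d\mu$,
which is arbitrarily small for small $a$ and $p_1$. So Eq.~(\ref{limit}) holds
whenever a nonzero fraction of the sources moves at all.

\subsection{The Dilation Exponent}

A limit is of little use unless it is approached quickly. Let us define
\begin{equation}
n(z)=\frac{d\langle\ln D\rangle}{d\ln(1+z)},
\end{equation}
where the average is over the sample at redshift $z$. In the Hubble flow $n=1$.

Put $R=ae^s$. At fixed $p$, the variable $s$ has a density proportional to
$e^{ms}$ on $[-w,w]$, with mean $w\coth mw-1/m$. The mean of $\ln D$ at fixed
$p$ is therefore
\begin{equation}
A=\ln(1+z)-\frac{h(mw)-1}{m},\qquad h(x)=x\coth x .
\label{A}
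\end{equation}
The function $h$ is even, and $h''=2(h-1)/\sinh^2x>0$. Hence $h'$ increases from
$-1$ to $1$. For $x>0$ we also have
$$h'(x)=\coth x-\frac{x}{\sinh^2x}\ge\coth x-\frac1{\sinh x}=\tanh\frac x2,$$
so that
\begin{equation}
v\le h'(qw)\le1\qquad\text{for }q\ge2 .
\label{hb}
\end{equation}

From $\sinh w=p(1+z)$ we get $dw/d\ln(1+z)=v$. The derivative of $A$ with
respect to $\ln(1+z)$ is then $1-vh'(mw)$. The logarithmic derivative of the
weight $Z$, apart from a constant that cancels upon normalization, is
\begin{equation}
g=v\,(m\coth mw-2\coth2w)=v\int_2^{|m|}h'(qw)\,dq .
\label{g}
\end{equation}
Since $p$ is bounded, we may differentiate under the integral sign in
$\langle\ln D\rangle=\int AZ\,d\mu/\int Z\,d\mu$. This gives the exact formula
\begin{equation}
n=1-\langle v\,h'(mw)\rangle+\operatorname{Cov}(A,g).
\label{n}
\end{equation}

Consider first $z\to\infty$ with $0<p_1\le p\le p_2$ and $m\ne0$. Then
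$vh'(mw)\to\operatorname{sign}m$ and $g\to|m|-2$, uniformly in $p$. The spread of
$A$ is at most $\ln(p_2/p_1)$, because $|\partial A/\partial\ln p|=v|h'|\le1$.
So the covariance tends to zero. For $m=0$ the variable $s$ is symmetric, and
$\langle\ln D\rangle=\ln(1+z)$ exactly. We conclude that
\begin{equation}
\lim_{z\to\infty}n(z)=\left\{\begin{array}{ll}
0,& b\beta>2,\\ 1,& b\beta=2,\\ 2,& b\beta<2.\end{array}\right.
\label{three}
\end{equation}
The threshold for non-dilation is therefore sharp. Below it the sample is
dominated by receding sources, and the exponent is doubled.

Now let $z$ be arbitrary, $m\ge2$, and drop the lower bound on $p$. By
Eq.~(\ref{hb}), the first two terms of Eq.~(\ref{n}) together lie between
$1-\langle v\rangle$ and $\langle\gamma^{-2}\rangle$. At fixed $z$, $A$
decreases with $w$ while $g$ does not decrease, so their covariance is not
positive. Equations~(\ref{hb}) and (\ref{g}) also give
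$0\le m-2-g\le(m-2)\gamma^{-2}$. Finally, the standard deviation of the
conditional mean $A$ cannot exceed the standard deviation $\sigma$ of $\ln D$.
The Cauchy--Schwarz inequality then bounds the covariance from below, and we
arrive at our main result.

{\it In any expanding FRW universe, for a gas (\ref{LF}) with $b\beta\ge4$ and
any momentum distribution, at every redshift,}
\begin{equation}
1-\langle v\rangle-(m-2)\,\sigma\,\langle\gamma^{-4}\rangle^{1/2}
\;\le\;n(z)\;\le\;\langle\gamma^{-2}\rangle .
\label{main}
\end{equation}

For a single value of $p$ the covariance vanishes and
$n\ge1-v\ge\gamma^{-2}/2$, so the upper bound cannot be improved by more than
a factor of two. If all sources move faster than $v_1$ at redshift $z_1$,
integration of the upper bound shows that the geometric mean of $D$ grows by at
most the factor $1/v_1$ between $z_1$ and infinity.

As an illustration take $b=3.5$, $\beta=2$ and $p=1$. The two samples of
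\cite{Hawkins} have mean redshifts $0.765$ and $1.711$, at which $\gamma=2.0$
and $2.9$. Between them the standard law stretches time scales by $54\%$.
Equation~(\ref{A}) gives $4\%$, and a larger $p$ gives still less.

\subsection{Beyond the Power Law}

The absence of growing dilation does not depend on an exact power law. Let
$\phi(L;p,z)$ be the density of sources per unit $\ln L$. Assume only that
$L^\beta\phi$ does not increase with $L$ over the luminosities that can enter
the sample, for some $\beta>2/b$. The dependence on $p$ and $z$ is arbitrary.

Fix $F$, $p$ and $z$, and put $X=\ln[(E+p)/R]\ge0$. The luminosity required by
Eq.~(\ref{F}) increases with $X$. By Eq.~(\ref{count}), the density of $X$ is
proportional to $e^{-mX}k(X)$, where $k$ is non-increasing and vanishes for
$X>2w$. For any $K\ge1$,
$$\int_{\ln K}^\infty e^{-mX}k(X)\,dX=K^{-m}\int_0^\infty e^{-mX}k(X+\ln K)\,dX
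\le K^{-m}\int_0^\infty e^{-mX}k(X)\,dX .$$
Now $D=e^X/(E+p)$ and $2p\le E+p\le1+2p$. Averaging over fluxes and over
$p_1\le p\le p_2$, we find
\begin{equation}
D\ge\frac1{1+2p_2},\qquad
\operatorname{Prob}\left(D>\frac K{2p_1}\right)\le K^{-m}.
\label{tail}
\end{equation}
Neither bound contains the redshift. However far we look, the dilation factors
stay in the same range.

\section{A Sum Rule for Clocks and Proper Motions}

The selected sources approach us only roughly head-on, so they must drift
across the sky. The relation between this drift and the missing dilation turns
out to be universal. In this section we assume neither free fall nor any
particular luminosity function. We use only the isotropy of the velocities and
Eq.~(\ref{F}) with $b>0$; the distribution $\Lambda_z$ may correlate speed and
luminosity in any way.

It follows from Eq.~(\ref{Y}) that
$$\frac{d}{dR}\,\frac{Y^2}{R^2}=-\frac{R^2-a^2+Y^2}{R^3},$$
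and that $Y$ vanishes at both ends of the interval $[E-p,E+p]$. We set $Y=0$
outside it. A source with given $p$ and $L$ is brighter than $F$ when
$R>R_F=(4\pi d_A^2F/L)^{1/b}$. Integrating over the part of the interval above
$R_F$, and using $dR_F/d\ln F=R_F/b$, we get
\begin{equation}
\int_{R>R_F}(R^2-a^2+Y^2)\,\frac{dR}{R^3}=\frac{Y^2(R_F)}{R_F^2}
=-b\,\frac{d}{d\ln F}\int_{R>R_F}Y^2\,\frac{dR}{R^3}.
\label{parts}
\end{equation}

Let us multiply this by $a^4/(2pE)$ and integrate over $\Lambda_z$. The middle
expression is continuous in $F$ and, since $Y/R\le p/a$, is at most $a^2/2$
after the multiplication. The derivative can therefore be taken outside the
integral. By Eq.~(\ref{count}), the integrals become sums over the sources
brighter than $F$ in the redshift shell:
$$\sum(R^2-a^2)+d_A^2W=-b\,d_A^2\,\frac{dW}{d\ln F},\qquad W(F)=\sum\omega^2 .$$
Sources with $p=0$ contribute to neither side. Let $\beta_\omega=-d\ln W/d\ln F$
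be the observed slope of the source counts weighted by $\omega^2$. Dividing by
the number of sources, we obtain
\begin{equation}
\left\langle\frac1{D^2}\right\rangle=\frac1{(1+z)^2}
+(b\beta_\omega-1)\,d_A^2\,\langle\omega^2\rangle .
\label{sum}
\end{equation}

{\it The unknown speeds and luminosities have disappeared.} As a check, take the
power law, for which $\beta_\omega=\beta$, with a single $p$ and $a\to0$.
Equation~(\ref{P}) gives $\langle R^2\rangle=4p^2m/(m+2)$ and
$\langle Y^2\rangle=4p^2m/[(m+1)(m+2)]$, in agreement with Eq.~(\ref{sum}).

Suppose now that the clocks at $z_2$ are no slower, in the mean square, than
those at $z_1<z_2$, and that $b\beta_\omega\ge1$ at $z_1$. Subtracting the two
sum rules, we find
\begin{equation}
\left[(b\beta_\omega-1)\,d_A^2\,\langle\omega^2\rangle\right]_{z_2}
\ge\frac1{(1+z_1)^2}-\frac1{(1+z_2)^2}.
\label{floor}
\end{equation}
No isotropic velocity distribution can hide the dilation with less proper
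motion than this. The aligned population of \cite{CS} has $D=1$ and $\omega=0$
and violates the sum rule, so astrometry can in principle tell the two pictures
apart.

\section{What Do the Quasars Say?}

The following estimates are illustrative and are not a fit to data.

For the two redshifts used above, the right side of Eq.~(\ref{floor}) is
$0.185$. In the concordance model $d_A(1.711)\approx1.75$~Gpc, so that
$1/d_A\approx36~\mu$as/yr. With $b\beta_\omega=7$, non-dilation requires an rms
proper motion of at least $6~\mu$as/yr, and our example with $p=1$ predicts
$25~\mu$as/yr. These values are on the scale probed by radio astrometry
\cite{TD}, although a real test must separate them from the motion of jet
components.

The measured exponent of \cite{BLL} cannot be compared with our $n$ directly.
That analysis corrects the time scales for rest wavelength and luminosity, and
for a moving source both would be misassigned. Put $x=D/(1+z)$. The true
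wavelength is $\lambda=\lambda_{\rm app}/x$, and the true luminosity is
$L=L_{\rm app}x^b$, where ``app'' marks values inferred for a comoving source.
If the intrinsic time scale is proportional to $\lambda^{k_\lambda}L^{k_L}$, the
observed one is proportional to
$$(1+z)\,x^\kappa\,\lambda_{\rm app}^{k_\lambda}L_{\rm app}^{k_L},\qquad
\kappa=1-k_\lambda+bk_L .$$
Under Eq.~(\ref{P}) the distribution of $x$ does not depend on the flux, so the
fitted redshift exponent is
\begin{equation}
n_{\rm fit}=1-\kappa\,(1-n).
\end{equation}

Neglecting a cross term, Ref.~\cite{BLL} has $k_\lambda=0.96\pm0.12$ and
$k_L=0.232\pm0.084$. The wavelength correction alone would thus give
$n_{\rm fit}\approx1$ whatever the motion of the sources. The sensitivity comes
from the luminosity term, which for $b=3.5$ makes $\kappa\approx0.85$. The data
then give $\kappa n=n_{\rm fit}-1+\kappa\approx1.0\pm0.5$, with the errors added
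in quadrature. A relativistic gas, for which $n\approx0$, is disfavored at about
two standard deviations, and the Hubble flow fits well.

\section{Concluding Remarks}

The non-dilation envisaged in \cite{CS} needs neither the Milne universe nor an
anthropic argument. Equations~(\ref{limit}), (\ref{three}) and (\ref{main})
produce it in every expanding FRW universe, for every comoving observer, from
free fall and flux selection. Equation~(\ref{sum}) makes any isotropic version
of the idea testable.

We should say plainly what has not been shown. Our non-dilation is statistical:
individual sources have different values of $D$. The sample must be selected by
light that moves with the source. Selection by the unboosted glow of the ambient
matter corresponds to $b=0$ and falls in the last line of Eq.~(\ref{three}). We
have given no mechanism by which a fast black hole could reach quasar
luminosity, and we do not claim that real quasars are such objects.

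Nor have we shown that anything can cross a hot Big Bang. For a black hole of
mass $M=10^8M_\odot$ with $p=1$, the freely extrapolated energy $M\gamma$ exceeds
the Hubble mass $1/(2GH)$ at $z\approx4\cdot10^5$, and the test body picture
must fail by then. Our results need free fall only over the observed range of
redshifts. They tell how St.~Augustine's clocks would run, and leave open where
they could have come from.

\end{document}
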